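\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\En}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Online Survivable Network Design:\\ One Logarithm Fewer, and No Connectivity Loss for Rooted Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm for online survivable network design knows a graph with $n$
vertices and $m$ priced edges. It receives requests for edge-disjoint paths
between pairs of vertices and must serve each by irrevocable purchases.
Hajiaghayi and Seddighin~\cite{HS26} recently obtained the competitive ratio
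$O(\log n\log^2 m/\eps)$ when requirements may be relaxed by a factor
$1+\eps$. They ask whether a polylogarithmic ratio is possible with no
relaxation.

We lower their ratio to $O(\log^2 m/\eps)$, in polynomial time, for arbitrary
pairs and requirements. For exact connectivity with maximum requirement $k$
this gives $O(k\log^2 m)$, improving the $O(k\log^3 n)$ bound of Gupta,
Krishnaswamy, and Ravi~\cite{GKR12} on simple graphs. We also answer their
question for the formulation in which arriving terminals must be pairwise
$k$-edge-connected: a quasi-polynomial-time algorithm provides all $k$ paths
with a ratio polylogarithmic in $m$ and independent of $k$.
\end{abstract}

\section{Introduction}

A network survives $k-1$ edge failures between two vertices exactly when it
joins them by $k$ edge-disjoint paths. Survivable network design asks for the
cheapest subgraph that meets a list of such requirements. When the list is
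known, the algorithm of Jain~\cite{Jain01} finds a solution within a factor
two of the natural cut relaxation.

We consider the online problem, where the graph is known but the list is
revealed one entry at a time, and bought edges cannot be returned. With unit
requirements this is online Steiner forest, whose competitive ratio is
$\Theta(\log n)$~\cite{IW91,BC97}. For requirements up to $k$, Gupta,
Krishnaswamy, and Ravi~\cite{GKR12} obtain $O(k\log^3n)$. Later work removes
the factor $k$ by providing fewer paths than requested. Dehghani, Ehsani,
Hajiaghayi, Liaghat, and Seddighin~\cite{DEHLS18} provide half of them.
Hajiaghayi and Seddighin~\cite{HS26} provide a $1/(1+\eps)$ fraction, with
ratio $O(\log^3n/\eps)$ on simple graphs.

Two questions remain. The algorithms of~\cite{GKR12,HS26} multiply three
logarithms: one for a random spanning tree, one for fractional covering, and
one for rounding. Are all three needed? And must we give up connectivity to
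remove the factor $k$? We show the following.
\begin{itemize}
\item For arbitrary pairs and requirements, connectivity loss $1+\eps$ admits
the ratio $O(\log^2m/\eps)$. The algorithm uses no tree embedding.
\item For rooted requests with a common requirement $k$, no loss is needed.
The ratio is $O(\log^{21}m)$ for every $k$. This algorithm takes
quasi-polynomial time, and we have not optimized the exponent.
\end{itemize}
We do not obtain a polylogarithmic ratio for exact connectivity between
arbitrary pairs. Table~\ref{tab} compares the bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Requests & Loss & Competitive ratio\\
\midrule
Gupta et al.~\cite{GKR12} & General, maximum $k$ & None & $O(k\log^3n)$\\
Dehghani et al.~\cite{DEHLS18} & Uniform, rooted & $2$ & $O(\log n)$\\
Dehghani et al.~\cite{DEHLS18} & Uniform, arbitrary pairs & $2$ & $O(\log^2n)$\\
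Hajiaghayi and Seddighin~\cite{HS26} & General & $1+\eps$ & $O(\eps^{-1}\log^3n)$\\
Theorem~\ref{thm:general} & General & $1+\eps$ & $O(\eps^{-1}\log^2n)$\\
Corollary~\ref{cor} & General, maximum $k$ & None & $O(k\log^2n)$\\
Theorem~\ref{thm:exact} & Uniform, rooted & None & $O(\log^{21}n)$\\
\bottomrule
\end{tabular}
\caption{Competitive ratios on simple graphs. The last algorithm runs in
quasi-polynomial time.}
\label{tab}
\end{table}

\subsection{Related work}

The closest work is~\cite{HS26}. From it we take the use of cycles that meet a
separator an odd number of times, the observation that a deficient separator
of size $\ell$ has more than $\eps\ell$ witnesses, and the rounding argument
of Section~\ref{sec:round}. Covering cuts by cycles goes back to~\cite{GKR12},
and our multiplicative updates follow Alon, Awerbuch, Azar, Buchbinder, and
Naor~\cite{AAABN09}. The trees used in~\cite{HS26} already have optimal
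logarithmic stretch~\cite{Haj26}, so a better tree cannot save a logarithm.

Better ratios were known in special cases. Naor, Umboh, and
Williamson~\cite{NUW22} obtain $\widetilde O(\log^2n)$ for $k=2$. Augmenting a
fixed, globally $k$-edge-connected graph by one unit admits logarithmic or
nearly logarithmic ratios~\cite{GS26,GHL26,HSUZ26}. For vertex connectivity,
by contrast, Long, Mahabadi, and Tarnawski~\cite{LMT26} rule out a
polylogarithmic ratio independent of $k$.

Offline single-source algorithms, such as that of Chuzhoy and
Khanna~\cite{CK08}, use the fact that some terminal can be connected cheaply
to the set of \emph{all} other terminals. Our Lemma~\ref{lem:portal} shows
that, for edge connectivity, polylogarithmically many nearby terminals
suffice. Other standard tools are credited where we use them.

\subsection{Preliminaries}

\paragraph{Graphs and requests.}
The input is a connected loopless multigraph $G=(V,E)$ with $n$ vertices,
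$m\ge2$ edges, and nonnegative rational costs $c_e$. No edge can be bought
twice. For a subgraph $J$, let $\delta_J(S)$ be its edges with exactly one end
in $S$, and let $\lambda_J(s,t)$ be the maximum number of edge-disjoint
$s$--$t$ paths in it. A request is a triple $(s,t,r)$ with
$1\le r\le\lambda_G(s,t)$. The bought graph is $H$, and $H_i$ is its value
after request $i$. Requests are \emph{uniform} if all have the same known
requirement $k$, and \emph{rooted} if they share an endpoint $v_0$. Since
$k$-edge-connectivity is transitive, uniform rooted requests ask that all
their endpoints, the \emph{terminals}, be pairwise $k$-edge-connected. We put
$L=\lceil\log_2(8m)\rceil$.

\paragraph{Benchmarks.}
The request sequence is fixed independently of our random choices. Let
$\OPT(i)$ be the least cost of meeting the first $i$ requirements in full, and
let $\LP(i)$ be the value of its cut relaxation with variables in $[0,1]$.
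Jain~\cite{Jain01} proves $\OPT(i)\le2\LP(i)$, so it suffices to compare with
$\OPT$.

\paragraph{Zero costs.}
We may assume that costs are positive. Let $c_{\min}$ be the least positive
cost. Use only free edges for as long as they meet all requirements.
Afterwards $\OPT\ge c_{\min}$, and we run our algorithm on the whole sequence
with each zero cost replaced by $c_{\min}/m$. This at most doubles $\OPT$.

\section{Our Results and Techniques}

\subsection{Our results}

\begin{theorem}[Arbitrary requirements]\label{thm:general}
For every $0<\eps\le1$, a randomized polynomial-time online algorithm always
gives each request $(s,t,r)$ at least $\lceil r/(1+\eps)\rceil$ edge-disjoint
paths, and for every $i$,
\[
 \E[c(H_i)]\le O\!\left(\frac{\log^2m}{\eps}\right)\LP(i).
\]
The algorithm needs no bound on future requirements.
\end{theorem}

This removes the factor $\log n$ from \cite[Theorem 2.3]{HS26}. Part (ii)
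below removes the factor $\log(2+n/k)$ from \cite[Theorem 2.1]{HS26}.

\begin{corollary}\label{cor}
\textup{(i)} If a bound $k$ on the requirements is known, exact connectivity
admits the ratio $O(k\log^2m)$.
\textup{(ii)} For uniform requests on any multigraph, loss $1+\eps$ admits the
ratio $O(\eps^{-1}\log n\cdot\min\{\log n,\,1+n/k\})$.
\end{corollary}

\begin{proof}
For (i), take $\eps=1/k$; then $\lceil r/(1+\eps)\rceil=r$ for all $r\le k$.
For (ii), the ratio $O(\eps^{-1}(1+n/k)\log n)$ is given by
\cite[Theorem 2.1]{HS26}, which settles $k>n$. Keeping only the $k$ cheapest
edges between each pair of vertices preserves both benchmarks
\cite[Lemma 8.1]{HS26}. For $k\le n$ this leaves $m\le n^3$, and we run
whichever of their algorithm and ours has the smaller bound.
\end{proof}

\begin{theorem}[Exact connectivity]\label{thm:exact}
For uniform rooted requests, a randomized online algorithm with expected
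running time $n^{O(\log^2m)}$ times a polynomial in the input size always
provides all $k$ edge-disjoint paths, and for every $i$,
\[
 \E[c(H_i)]\le O(\log^{21}m)\,\LP(i).
\]
\end{theorem}

\subsection{Replacing the tree by the bought graph}

A spanning tree closes each optimal edge into a cycle at logarithmic expense.
We close cycles through $H$ instead. Cut the optimum into pieces whose length
is proportional to their distance from $H$. Joining both ends of a piece to
$H$ then costs only a constant factor.

The pieces shrink as $H$ grows, and learning them afresh at each scale would
bring the logarithm back. We therefore let each object pass its fractional
weight to nearby objects of half the scale. A piece loses a factor in this
transfer that is governed by the growth of balls around it. These factors
telescope, so the loss from the scales is added to the loss from covering
instead of multiplying it.

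\subsection{Portals and sketches of cuts}

For exact connectivity, independent rounding of edges can lose a factor
$\Omega(k)$ \cite[Appendix B]{HS26}. We buy whole flows instead. An object
consists of $k$ disjoint paths from a vertex to a small set of
\emph{portals}; none of these vertices need have arrived as a terminal. We
prove that the optimum can be replaced by such objects at polylogarithmic
expense. There are only quasi-polynomially many objects, so fractional
covering is cheap.

For rounding, we also join the vertex to each portal by a chain of bundles of
$k/\mathrm{polylog}\,m$ paths. A cut with fewer than $k$ edges spends a
noticeable fraction of them on any bundle that it separates. A small sample
of its edges therefore reveals how it splits every bought object, which leaves
only quasi-polynomially many constraints.

\section{Rounding Adaptively Chosen Rows}\label{sec:round}

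Both algorithms maintain objects $o$ with fixed prices $\pi_o$ and
nondecreasing weights $x_o\ge0$. Fix an amplification $a$. To \emph{offer} a
set of objects is to select each member $o$ independently with probability
$\min\{1,a(x_o-\bar x_o)\}$ and then set $\bar x_o=x_o$. Initially
$\bar x_o=0$. Weights and offers may depend on the entire history.

A \emph{row} is a set of objects that may grow with time, provided that an
object joins it only before that object is first offered. The next lemma is
the argument of \cite[Section 6]{HS26}, extended to growing rows.

\begin{lemma}[Rounding]\label{lem:round}
The expected price of the selected objects is at most
$a\,\E[\sum_o\pi_ox_o]$. For a given row $A$ and number $b>0$, the probability
that some offer of $A$ ends with $x(A)\ge b$ and with no member of $A$ ever
selected is at most $e^{-ab}$.
\end{lemma}

\begin{proof}
The selection probabilities of $o$ sum to at most $ax_o$, which gives the
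first claim. For the second, consider
$\ind[\text{no member of $A$ is selected}]\cdot e^{a\bar x(A)}$. It starts at
one and does not change when an object joins $A$. Since
$(1-\min\{1,y\})e^y\le1$ for $y\ge0$, it is a nonnegative supermartingale. By
the maximal inequality it reaches $e^{ab}$ with probability at most $e^{-ab}$.
\end{proof}

Each algorithm declares a \emph{failure} if a sufficiently heavy row is not
hit. From then on it serves every unsatisfied request by a cheapest set of $r$
edge-disjoint paths. Each such purchase costs at most $\OPT$ and adds an edge.
Thus a failure probability of $1/m$ adds at most $\OPT$ to the expected cost.

\section{The Anchored-Link Algorithm}\label{sec:links}

This section proves Theorem~\ref{thm:general}.

\paragraph{Reduction to unit costs.}
Divide the requests into phases according to the power of two $\Lambda$ with
$\Lambda/2<\LP(i)\le\Lambda$, and start afresh in each phase. Delete the edges
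of cost above $2\Lambda$, which the optimum does not use. Replace every other
edge $e$ by a path of $1+\lceil mc_e/\Lambda\rceil$ unit edges, and buy $e$
once its entire path is bought. The new graph is simple and has $O(m^2)$
edges, of which $4m$ suffice for the requests of the phase. Our real cost is
at most $\Lambda/m$ per unit edge. Hence an $\alpha$-competitive algorithm for
unit costs pays at most $4\alpha\Lambda$ in the phase, and $O(\alpha)\LP(i)$
overall.

For the rest of this section, $n$, $m$, and $L$ refer to a simple unit-cost
graph without isolated vertices, which need not be connected. Distances and
closed balls $B(z,\rho)$ are taken in this graph. We fix one shortest path for
each connected pair of vertices.

\subsection{Ages, ports, and objects}

\paragraph{Ages.}
Each component of $(V,H)$ has an integer \emph{age}, initially zero. When
components merge, the result takes the largest of their ages. We apply the
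following rule, modeled on Berman and Coulston~\cite{BC97}.
\begin{quote}
\emph{Merging rule.} While two components with ages $g$ and $g'$ are within
distance $100\min\{g,g'\}$, buy a shortest path between them.
\end{quote}

\paragraph{Ports and anchors.}
Let $\rho_0=0$ and $\rho_j=2^{j+1}$ for $1\le j\le L+1$. For each $j$, scan
the vertices $z$ in nonincreasing order of $|B(z,\rho_j)|$, and keep $z$ if
its ball is disjoint from the balls of those already kept. A kept vertex $q$
defines a \emph{port} $(q,j)$ of level $j$ and \emph{size} $|B(q,\rho_j)|$.
By construction, every $z$ has a kept vertex $\nu_j(z)$ with
\begin{equation}\label{eq:net}
 \dist(z,\nu_j(z))\le4\cdot2^j,\qquad
 |B(\nu_j(z),\rho_j)|\ge|B(z,\rho_j)|,\qquad \nu_0(z)=z.
\end{equation}
The first time a component of age at least $2^j$ is within distance
$50\cdot2^j$ of $q$, we fix a shortest path from $q$ to that component. This
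is the \emph{anchor path} of $(q,j)$, and its last vertex is the
\emph{anchor}. The path never changes, and fixing it does not buy it.

\paragraph{Objects.}
Each object $o$ has a level $j(o)$, a time of birth, and a set of edges $E_o$
that is bought when $o$ is selected. There are two kinds.
\begin{itemize}
\item A \emph{link} of level $j\in\{0,\dots,L\}$ is a sequence of two ports of
level $j$ followed by two of level $j+1$, repetitions allowed, whose vertices
are pairwise within distance $18\cdot2^j$. It is born when all four ports have
anchors and these lie in one component of $H$. Its edges are the four anchor
paths and the shortest paths between its four vertices.
\item The \emph{stub} of a vertex $z$ has level $0$ and consists of the anchor
path of $(z,0)$. It is born when this path exists and its ends lie in one
component of $H$.
\end{itemize}
The price $\pi_o=408\cdot2^{j(o)}$ is at least $|E_o|$. The number of objects
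is $M\le(L+1)n^4+n$.

\paragraph{Inherited weights.}
Let $o$ be a link of level $j\ge1$ with first vertex $q$. Its \emph{children}
are the links $o'$ of level $j-1$ whose vertices lie in $B(q,10\cdot2^j)$. Put
\[
 P(o,o')=\frac{\text{product of the sizes of the four ports of }o'}
 {|B(q,12\cdot2^j)|^4}.
\]
The balls of these ports lie in $B(q,12\cdot2^j)$, and distinct ports of one
level have disjoint balls. Hence $\sum_{o'}P(o,o')\le1$. To \emph{inject} an
amount $y$ at $o$ is to add $y$ to $x_o$ and recursively inject $P(o,o')y$ at
each child $o'$. Weights change only by injections, so at all times
\begin{equation}\label{eq:inherit}
 x_{o'}\ge P(o,o')\,x_o.
\end{equation}
An injection of $y$ at level $j$ raises $\Phi=\sum_o2^{j(o)}x_o$ by at most
$2^{j+1}y$. We begin by injecting $\eta=1/(2^LM)$ at every object, after which
$\Phi\le2$.

\subsection{The algorithm}

Let $H_o$ be the bought graph at the birth of $o$. For every edge set $Q$,
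define
\[
 A_Q=\{o:\ o\text{ is born, and some cycle of }E_o\cup H_o
 \text{ has an odd number of edges in }Q\}.
\]
Membership is decided at birth, and only born objects will be offered. So
$A_Q$ is a row.

On a request $(s,t,r)$, repeat the following while
$\ell=\lambda_H(s,t)<r/(1+\eps)$.
\begin{enumerate}
\item If $\ell=0$, add one to the age of the younger of the components of $s$
and $t$, breaking ties arbitrarily.
\item If $\ell\ge1$, let $K$ be the component of $s$ and $t$. Take a minimum
$s$--$t$ cut $Q=\delta_H(S)$ with $S\subseteq V(K)$, put $b=r-\ell$, and offer
$A_Q$.
 \begin{enumerate}
 \item If objects are selected, buy them.
 \item Otherwise, if $x(A_Q)\ge b$, declare a failure.
 \item Otherwise \emph{boost}: simultaneously inject $x_o/(b\,2^{j(o)})$ at
 every $o\in A_Q$, and add one to the age of $K$.
 \end{enumerate}
\item Apply the merging rule, then fix new anchor paths, then record births.
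\end{enumerate}

Every cycle of $H$ meets the cut $Q$ evenly. Therefore $E_o\not\subseteq H$
for all $o\in A_Q$ in line 2. In particular, no member of the row was selected
earlier, and line 2(a) occurs at most $m$ times.

A \emph{step} is an iteration that adds one to an age. A boost raises $\Phi$
by at most $2x(A_Q)/b<2$. A path bought by the merging rule lowers the sum of
all ages by at least one hundredth of its length. Thus, after $\tau$ steps,
\begin{equation}\label{eq:steps}
 \Phi\le2+2\tau,\qquad\text{and the merging rule has bought at most }100\tau
 \text{ edges.}
\end{equation}

We show that $\tau=O(L)\cdot\OPT$ on every execution. Fix a prefix of the
requests, an optimal solution for it, and any finite part of the execution on
it. Assign each step to the component $\Gamma$ of the optimum that contains
the current $s$ and $t$, and write $|\Gamma|$ for its number of edges. The
step is \emph{young} if the age being increased is less than $4|\Gamma|$, and
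\emph{mature} otherwise.

\subsection{Young steps}

\begin{lemma}\label{lem:young}
The number of young steps assigned to $\Gamma$ is $O(L|\Gamma|)$.
\end{lemma}

\begin{proof}
Each such step ages a component that meets $\Gamma$. At most $|V(\Gamma)|$ of
them start from age zero. Fix $i$ with $2^i<4|\Gamma|$. Cutting an Euler tour
of the doubled graph $\Gamma$ covers $V(\Gamma)$ by at most $1+2|\Gamma|/2^i$
sets of diameter at most $2^i$. By the merging rule, each set meets at most
one component of age at least $2^i$ at the start of any iteration. Ages never
decrease. So at most $2^i$ steps start from an age in $[2^i,2^{i+1})$ in a
component meeting that set. This gives at most $2^i+2|\Gamma|\le6|\Gamma|$
steps for each of $O(L)$ values of $i$.
\end{proof}

\subsection{Mature steps}

By the merging rule, at most one component of age at least $4|\Gamma|$ meets
$\Gamma$. Hence every mature step assigned to $\Gamma$ is a boost, and all of
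them take place in a single growing component $K$.

\paragraph{Closed trails.}
We use the splitting-off theorem of Lov\'asz~\cite{Lov76}: in a multigraph
with all degrees even, the edges at any vertex $v$ can be paired, and each
pair $uv,vu'$ replaced by $uu'$, without changing the edge connectivity
between any two vertices other than $v$.

Order $V(\Gamma)$ by the time of joining $K$, with vertices that never join
placed last. Double every edge of $\Gamma$, and split off all vertices but the
first, in reverse order. Each resulting edge stands for a trail in the doubled
graph. Whenever a loop appears, set it aside as a closed trail based at its
vertex. This partitions the $2|\Gamma|$ edges into closed trails, each based
at its earliest vertex. A trail is \emph{active} once its base is in $K$.

At a mature step, $V(\Gamma)\cap V(K)$ is a prefix of the order that contains
$s$ and $t$. When exactly this prefix remained unsplit, $s$ and $t$ had
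connectivity at least $2r$, so at least $2r$ edges crossed $S$. At most
$2\ell$ of the corresponding trails contain a copy of an edge of $Q$. Thus:
\begin{quote}
$(*)$ The active trails contain $2b$ edge-disjoint segments that avoid $Q$,
have both ends in $K$, and have exactly one end in $S$.
\end{quote}

\paragraph{Cells.}
We use a discrete Whitney decomposition~\cite{Whi34}. Starting from its base,
cut a trail into consecutive \emph{level-$j$ intervals} of $2^j$ edges, the
last possibly shorter. An interval is \emph{free} if $j=0$ or all its vertices
are at distance more than $18\cdot2^j$ from $K$. Both halves of a free
interval are free. A \emph{cell} is a free interval of an active trail whose
parent interval is not free.

The cells partition the edges of each active trail, and the cell of an edge
can only shrink as $K$ grows. A cell of level $j\ge1$ contains no vertex of
$K$. Consequently every level-$j$ cell has exactly $2^j$ edges, and each
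segment in $(*)$ is a union of cells whose first and last have level $0$.
Since its parent is not free, every vertex of a level-$j$ cell is within
distance $38\cdot2^j$ of $K$. As $38<18\cdot4$, the levels of consecutive
cells differ by at most one.

For a level-$j$ interval $I$ with ends $z,z'$, let $o(I)$ be the link with
ports
\[
 (\nu_j(z),j),\quad(\nu_j(z'),j),\quad(\nu_{j+1}(z),j+1),\quad
 (\nu_{j+1}(z'),j+1).
\]
By \eqref{eq:net}, its vertices are pairwise within $17\cdot2^j$, and each is
within $9\cdot2^j$ of every vertex of $I$.

\begin{lemma}[Every segment has a witness]\label{lem:witness}
For each segment in $(*)$, the row $A_Q$ contains the link of one of its cells
or the stub of one of its ends.
\end{lemma}

\begin{proof}
Let $I$ be a level-$j$ cell of the segment. The ports of $o(I)$ are within
distance $46\cdot2^j$ of $K$, whose age is at least $4|\Gamma|\ge2^{j+1}$. So
they have anchors. The anchor of such a port of level $i$ lies in a component
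of age at least $2^i$ within distance $100\cdot2^i$ of $K$. By the merging
rule, that component is $K$. Thus $o(I)$ is born, and so are the stubs of the
two ends of the segment. Label each of these ports by
\[
 \chi=\ind[\text{its anchor is in }S]+|Q\cap\text{its anchor path}|\pmod2.
\]

Follow the segment from one end $z_0$ to the other end $z_1$, listing the
first two ports of the link of each cell. The list runs from $(z_0,0)$ to
$(z_1,0)$. Two consecutive entries are either equal, or belong to the link of
one cell and are joined by a fixed shortest path avoiding $Q$. There are three
cases, in which we use $Q\subseteq E(K)$.
\begin{itemize}
\item For a cell of level $0$, the path is the edge of the cell, which is not
in $Q$.
\item For a cell of level $j\ge1$, the path stays within $13\cdot2^j$ of the
cell, so it misses $K$.
\item If cells of levels $j$ and $j+1$ meet at $z$, both ports belong to the
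link of the smaller cell. The path stays within $16\cdot2^j$ of $z$, whereas
$\dist(z,K)>36\cdot2^j$.
\end{itemize}

Suppose two consecutive labels differ, and let $o$ be the link containing both
ports. Form a closed walk from their anchor paths, the shortest path between
them, and a path in $H_o$ between their anchors. Since $H_o\subseteq H$ and
$Q=\delta_H(S)$, the last path meets $Q$ oddly exactly when $S$ separates the
anchors. So the number of times the walk meets $Q$ has the parity of the sum
of the two labels, which is odd. One of its cycles then meets $Q$ oddly, and
$o\in A_Q$.

Otherwise all labels agree. Since $S$ separates $z_0$ from $z_1$, one end $z$
has $\chi(z,0)\ne\ind[z\in S]$. Closing the anchor path of $(z,0)$ in the same
way shows that the stub of $z$ is in $A_Q$.
\end{proof}

The next lemma uses the telescoping of ball sizes familiar from
Fakcharoenphol, Rao, and Talwar~\cite{FRT04}.

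\begin{lemma}[Inheritance]\label{lem:telescope}
Let $I_j$ be the level-$j$ interval containing a given trail edge. Then
$o(I_{j-1})$ is a child of $o(I_j)$ for $1\le j\le L$, and
$\prod_{j=1}^LP(o(I_j),o(I_{j-1}))\ge n^{-28}$.
\end{lemma}

\begin{proof}
Let $z$ be an end of the edge. The first vertex $q$ of $o(I_j)$ is within
$5\cdot2^j$ of $z$, and the vertices of $o(I_{j-1})$ are within
$9\cdot2^{j-1}$ of $z$. This proves the first claim, and also
$B(q,12\cdot2^j)\subseteq B(z,2^{j+5})$.

Each port of $o(I_{j-1})$ has size at least $|B(z,2^{j-2})|$. For a port of
positive level, \eqref{eq:net} bounds its size below by that of a ball of
radius $2^j$ around an end of $I_{j-1}$, and this ball contains
$B(z,2^{j-1})$. For a port of level $0$, we have $j=1$ and $B(z,1/2)=\{z\}$.
Hence the $j$th factor is at least $(|B(z,2^{j-2})|/|B(z,2^{j+5})|)^4$. These
ratios telescope to at least $n^{-7}$.
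\end{proof}

\begin{lemma}\label{lem:mature}
The number of mature steps assigned to $\Gamma$ is $O(L|\Gamma|)$.
\end{lemma}

\begin{proof}
At a mature step, choose a witness for each of the $2b$ segments in $(*)$. If
it is the link of a level-$j$ cell, give credit $1/(b2^j)$ to each edge of the
cell. If it is a stub, give credit $1/b$ to the corresponding end edge of the
segment. The step distributes total credit $2$. So it suffices to show that
each of the $2|\Gamma|$ trail edges receives $O(L)$ credit.

When an edge receives credit $y\le1$ through an object $o$, we have
$x_o<b\le m$ beforehand, and the boost multiplies $x_o$ by at least
$1+y\ge2^y$. Follow $\log_2x_o$ for the link $o$ of the edge's current cell.
It starts at $\log_2\eta$ or more, and it rises by at least each credit
received through a link. It falls only when the cell shrinks. By
\eqref{eq:inherit} and Lemma~\ref{lem:telescope}, all falls together are at
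most $28\log_2n$. The credit received through links is therefore at most
$1+\log_2(m/\eta)+28\log_2n=O(L)$. Likewise, the stub of each end of the edge
contributes at most $1+\log_2(m/\eta)$.
\end{proof}

\subsection{The total cost}

Summing Lemmas~\ref{lem:young} and~\ref{lem:mature} over $\Gamma$ gives
$\tau=O(L)\cdot\OPT$. In particular, the algorithm terminates and serves every
request. Take $a=\lceil3L/\eps\rceil$. In line 2 we have $b>\eps\ell$, so
Lemma~\ref{lem:round} and a union bound over $Q$ bound the failure probability
by
\[
 \sum_{\ell\ge1}m^\ell e^{-a\eps\ell}
 \le\sum_{\ell\ge1}\Bigl(\frac m{(8m)^3}\Bigr)^{\ell}\le\frac1m.
\]
By Lemma~\ref{lem:round} and \eqref{eq:steps}, the expected cost is
$O(aL)\cdot\OPT=O(L^2/\eps)\cdot\OPT$. Together with Section~\ref{sec:time},
this proves Theorem~\ref{thm:general}.

\section{The Portal Algorithm}\label{sec:portal}

We return to the original weighted graph and prove Theorem~\ref{thm:exact}.
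Set
\[
 p=L^2+1,\qquad \beta=\frac{k}{24pL},\qquad h=\lceil\beta\rceil\le k.
\]
Let $V_k$ consist of the root $v_0$ and all $v$ with $\lambda_G(v,v_0)\ge k$.
For $v\in V_k$ and nonempty $X\subseteq V_k\setminus\{v\}$, let $g(v,X)$ be
the least cost of $k$ edge-disjoint paths that start at $v$ and end anywhere
in $X$. For $u,v\in V_k$, let $d(u,v)$ be the least cost of $h$ edge-disjoint
$u$--$v$ paths. By transitivity of edge connectivity, $d$ is a metric. The
algorithm rests on the following lemma, proved in Section~\ref{sec:structure}.

\begin{lemma}[Portal lemma]\label{lem:portal}
Let $U\subseteq V_k$ be a set of $N\ge2$ vertices that are pairwise
$k$-edge-connected in a subgraph $J$ of cost $C$. There are $v\in U$ and
$X\subseteq U\setminus\{v\}$ with $1\le|X|<p$ such that
\[
 g(v,X)=O(L^9)\frac CN\qquad\text{and}\qquad
 d(v,u)=O(L^4)\frac CN\quad\text{for all }u\in X.
\]
\end{lemma}

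\paragraph{Objects and prices.}
Sample a tree $T$ with vertex set $V_k$, whose edges have their lengths under
$d$, such that $\E[d_T(u,v)]\le O(\log n)\,d(u,v)$ for all $u,v$. This can be
done in polynomial time for any finite metric, by~\cite{FRT04} followed by
Gupta's removal of Steiner points~\cite{Gup01}. The \emph{bundle} of a tree
edge $uv$ is a fixed cheapest set of $h$ edge-disjoint $u$--$v$ paths in $G$.

An object is a pair $(v,X)$ with $v\in V_k$, $X\subseteq V_k\setminus\{v\}$,
and $1\le|X|<p$. There are $M\le n^p$ objects. Selecting one buys $k$ paths
attaining $g(v,X)$ and all bundles on the tree paths from $v$ to the portals
in $X$. Its price is
\[
 \pi_{(v,X)}=g(v,X)+\sum_{u\in X}d_T(v,u).
\]

\paragraph{The comparator.}
Fix a prefix and an optimal solution $J$. Apply Lemma~\ref{lem:portal} to the
set of terminals, delete the vertex $v$ from that set, and repeat with the
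same $J$. This orders the terminals as $u_1,\dots,u_N$ and gives objects
$(u_i,X_i)$ for $i\ge2$ with $X_i\subseteq\{u_1,\dots,u_{i-1}\}$. Their set
$\mathcal O^*$ does not depend on $T$, so
\begin{equation}\label{eq:comparator}
 \E[\pi(\mathcal O^*)]\le\sum_{i=2}^NO(L^9+pL^5)\frac{\OPT}{i}
 =O(L^{10})\,\OPT.
\end{equation}

\subsection{Sketching a deficient cut}

When a terminal $t$ arrives, we first buy the bundles on its tree path to
$v_0$. The pairs $\{u_i,u\}$ with $u\in X_i$ connect all terminals, so these
purchases cost at most $\pi(\mathcal O^*)$ in total.

Suppose that a set $S$ still separates $t$ from $v_0$ with
$\ell=|\delta_H(S)|<k$; note that $\ell\ge1$. Orient $E$ arbitrarily. For
$e\in\delta_H(S)$, let $\sigma_e=1$ if $e$ leaves $S$ and $\sigma_e=-1$ if it
enters $S$. Let $\sigma_e=0$ on all other edges. Regard the bundle of a tree
edge $uv$ as a flow $f_{uv}\in\{-1,0,1\}^E$ of value $h$ from $u$ to $v$. If
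this bundle is contained in $H$, then
\begin{equation}\label{eq:inner}
 \langle f_{uv},\sigma\rangle=h\bigl(\ind[u\in S]-\ind[v\in S]\bigr).
\end{equation}

We compress $\sigma$ by Maurey's sampling argument~\cite{Pis81}. Draw
$z=\lceil8(k/h)^2\ln(4n)\rceil=O(L^7)$ independent uniform edges
$e_1,\dots,e_z$ of $\delta_H(S)$, and put
$\tilde\sigma=(\ell/z)\sum_i\sigma_{e_i}\ind_{e_i}$. Then
$\langle f_{uv},\tilde\sigma\rangle$ is an average of $z$ independent
variables in $[-k,k]$ with mean $\langle f_{uv},\sigma\rangle$. By Hoeffding's
inequality, it deviates by $h/2$ or more with probability at most
$2e^{-zh^2/(8k^2)}\le1/(2n)$. Resample until the deviation is below $h/2$ for
every tree edge. This takes at most two trials in expectation.

Mark each tree edge with $|\langle f_{uv},\tilde\sigma\rangle|>h/2$. Color
each vertex of $V_k$ by the parity of the number of marked edges on its tree
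path to $v_0$. Define
\[
 A(\tilde\sigma)=\{(v,X):\text{ every vertex of $X$ differs in color from }v\}.
\]
Given $T$, this row depends only on $\tilde\sigma$. It therefore belongs to a
fixed family of at most $k(2m)^z$ rows.

\begin{lemma}\label{lem:row}
The row $A(\tilde\sigma)$ contains an object of $\mathcal O^*$ and no
previously selected object.
\end{lemma}

\begin{proof}
By \eqref{eq:inner}, a tree edge whose bundle is bought is marked exactly when
$S$ separates its ends. So two vertices joined by a tree path of bought
bundles differ in color exactly when $S$ separates them.

In particular, $t$ and $v_0$ differ in color. If $u_i$ is the first terminal
whose color differs from that of $u_1$, then $(u_i,X_i)$ is in the row. If a
selected object $(v,X)$ were in the row, then $S$ would separate $v$ from
every vertex of $X$. Its $k$ bought paths would all cross $\delta_H(S)$,
contradicting $\ell<k$.
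\end{proof}

\subsection{The algorithm and its cost}

All weights start at zero, and $a=\lceil\ln(mk(2m)^z)\rceil=O(L^8)$. After
buying the tree path of $t$, and while $\lambda_H(t,v_0)<k$, compute a minimum
cut and its row $A=A(\tilde\sigma)$. Then repeat the following until an object
of $A$ is selected.
\begin{enumerate}
\item Offer $A$, and buy the selected objects.
\item If none is selected and $x(A)\ge1$, declare a failure.
\item If none is selected and $x(A)<1$, put $\alpha=\min_{o\in A}\pi_o$ and
increase $x_o$ by $(\alpha/\pi_o)(x_o+1/M)$ for every $o\in A$.
\end{enumerate}
Line 3 doubles $x_o+1/M$ for a cheapest object, so a row takes $O(\log(2M))$
rounds. By Lemma~\ref{lem:row}, every row ends with a new object or a failure.
Hence every terminal receives connectivity $k$.

An update raises $\sum_o\pi_ox_o$ by at most $2\alpha$. All weights stay below
$3$, and an update multiplies $x_o+1/M$ by
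$1+\alpha/\pi_o\ge2^{\alpha/\pi_o}$. So the values of $\alpha$ over the
updates involving $o$ sum to at most $\pi_o\log_2(1+3M)$. Every update
involves an object of $\mathcal O^*$, and therefore
\[
 \sum_o\pi_ox_o\le2\log_2(1+3M)\,\pi(\mathcal O^*)=O(L^3)\,\pi(\mathcal O^*).
\]
Given $T$, Lemma~\ref{lem:round} bounds the failure probability by
$k(2m)^ze^{-a}\le1/m$ and the expected price of the selected objects by
$O(L^{11})\pi(\mathcal O^*)$. Now \eqref{eq:comparator} gives the cost bound
of Theorem~\ref{thm:exact}.

\section{Proof of the Portal Lemma}\label{sec:structure}

All edges and paths in this section belong to $J$, viewed as a graph on $V$;
passing to $G$ can only lower the costs. If $N<2p$, any $v$ and any single
portal work, because both costs are at most $C<2pC/N$. So assume $N\ge2p$.

We place half of $U$ into groups of $p$ nearby vertices. If every vertex were
expensive to connect to the rest of its group, duality would surround each
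with a costly region. We show that too many of these regions would be disjoint.

\subsection{Potentials and uncrossing}

For $\psi:V\to\mathbb R$, call an edge $e=uv$ \emph{steep} if
$|\psi(u)-\psi(v)|>c_e$, and \emph{gentle} otherwise. An edge \emph{crosses
level} $\theta$ if exactly one of its ends has $\psi\le\theta$. A gentle edge
crosses a set of levels of measure at most $c_e$. Call $\psi$
\emph{$s$-thin} if each level is crossed by at most $s$ steep edges. Define
\[
 \En(\psi)=\sum_{e=uv\in J}\max\{0,|\psi(u)-\psi(v)|-c_e\}.
\]
This energy is unchanged by negating $\psi$ or adding a constant. Like every
sum of convex functions of differences (see~\cite{Mur03}), it is submodular:
\begin{equation}\label{eq:submod}
 \En(\min\{\psi,\psi'\})+\En(\max\{\psi,\psi'\})\le\En(\psi)+\En(\psi').
\end{equation}
For $v\notin X$ and $R>0$, consider the functions $\psi:V\to[0,R]$ with
$\psi(v)=0$ and $\psi=R$ on $X$, where $X$ may be empty. By compactness and
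\eqref{eq:submod}, $\En$ has a pointwise largest minimizer among them, which
we denote by $\psi_{v,X,R}$.

Let $C_i$ be the least cost of $i$ edge-disjoint paths from $v$ to $X$. The
\emph{marginal costs} $C_i-C_{i-1}$ are nondecreasing. Duality and integrality
of minimum-cost flows give
\begin{equation}\label{eq:dual}
 \En(\psi_{v,X,R})=\max_{i\ge0}\,(iR-C_i).
\end{equation}

\begin{lemma}\label{lem:potential}
Let $\psi=\psi_{v,X,R}$, $\psi'=\psi_{v',X',R'}$, and $\rho\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\psi(v')\ge\rho$ and $\psi'(v)\ge\rho$, then $\psi+\psi'\ge\rho$
everywhere.
\item If $R\le R'$, $\psi(v')\le\rho$, and $\psi'\ge R$ on $X$, then
$\psi\le\psi'+\rho$ everywhere.
\item If the $(s+1)$st marginal cost from $v$ to $X$ is at least $R$, then
$\psi$ is $s$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $\max\{\psi,\rho-\psi'\}$ and
$\rho-\min\{\psi,\rho-\psi'\}$ are feasible for the problems defining $\psi$
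and $\psi'$, respectively. By \eqref{eq:submod}, both are optimal. Maximality
of $\psi$ gives $\psi\ge\rho-\psi'$.

(b) The same argument applies to $\min\{\psi,\psi'+\rho\}$ and
$\max\{\psi,\psi'+\rho\}-\rho$. Maximality of $\psi'$ gives
$\psi'\ge\psi-\rho$.

(c) The maximum in \eqref{eq:dual} is attained at some $i\le s$. Orient $i$
paths of total cost $C_i$ away from $v$. Summing over their arcs $(u,u')$,
\[
 \En(\psi)=iR-C_i=\sum\bigl(\psi(u')-\psi(u)-c_{uu'}\bigr).
\]
Comparison with the definition of $\En$ shows that every summand is
nonnegative and that every steep edge lies on a path. So $\psi$ increases
along each path, and each path crosses a level at most once.
\end{proof}

\subsection{Groups that are hard to split}

Give each vertex the mass $\mu(u)=c(\delta_J(\{u\}))+\ind[u\in U]\,C/N$, so
that $\mu(V)=3C$. Put
\[
 \gamma=\frac{2\beta N}{C},\qquad w=\frac{4L}{\gamma}=\frac{48pL^2C}{kN}.
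\]
We use the standard expander decomposition and region-growing arguments
(see~\cite{LR99,KVV04}). Start with the single cluster $V$. While some cluster
$Z$ has a subset $S$ joined to $Z\setminus S$ by fewer than
$\gamma\min\{\mu(S),\mu(Z\setminus S)\}$ edges, split it there. Charge
$\gamma\mu(u)$ to each vertex $u$ on the side with fewer vertices. A vertex is
charged at most $L$ times, so at most $3\gamma LC=kN/(4p)$ edges join
different clusters.

If $U$ meets more than one cluster, each cluster it meets has at least $k$
boundary edges. In either case $U$ meets at most $N/(2p)$ clusters. Divide the
vertices of $U$ in each cluster into \emph{groups} of size $p$, leaving fewer
than $p$ over. This gives at least $N/(2p)$ disjoint groups.

\begin{lemma}\label{lem:split}
Let $\psi$ be $s$-thin and $\theta\in\mathbb R$. After deleting at most
$2\lfloor s/\beta\rfloor$ vertices from $U$, no cluster contains two vertices
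$u,u'$ of $U$ with $\psi(u)\le\theta$ and $\psi(u')>\theta+2w$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the clusters in which at most half of the mass has
$\psi\le\theta+w$. Put $F(t)=\mu(\{u\in Y:\psi(u)\le t\})$. Suppose that more
than $s/\beta$ vertices of $U\cap Y$ have $\psi\le\theta$. Then
$F(\theta)>2s/\gamma$ and $F(\theta)\ge C/n$.

By expansion, each level $t\in[\theta,\theta+w]$ is crossed by at least
$\gamma F(t)$ edges inside $Y$, of which at least $\gamma F(t)/2$ are gentle.
Integrate over an interval $[t,t+4/\gamma]$ in this range. The gentle edges so
counted cost at least $2F(t)$, and each has an end in $Y$ with
$\psi\le t+4/\gamma$. Thus $F(t+4/\gamma)\ge2F(t)$. It follows that
$F(\theta+w)\ge2^LC/n>3C$, which is impossible.

So at most $\lfloor s/\beta\rfloor$ vertices of $U\cap Y$ have
$\psi\le\theta$. In every other cluster, at most half of the mass has
$\psi>\theta+w$. The same argument, applied to the sets $\{\psi>t\}$ with $t$
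decreasing from $\theta+2w$ to $\theta+w$, shows that at most
$\lfloor s/\beta\rfloor$ vertices of $U\setminus Y$ have $\psi>\theta+2w$.
Delete these two sets.
\end{proof}

This already gives the bound on $d$. Let $u,u'\in U$ lie in one cluster. If
the $h$th marginal cost from $u$ to $u'$ were at least $3w$, then
$\psi_{u,\{u'\},3w}$ would be $(h-1)$-thin. Since $h-1<\beta$, this
contradicts Lemma~\ref{lem:split} with $\theta=0$. Hence
\[
 d(u,u')\le3wh\le3wk=O(L^4)\,C/N.
\]

\subsection{Some group has a cheap member}

Put $\Lambda=10^4p^2L^4C/N$. It remains to find a group $W$ and $v\in W$ with
$g(v,W\setminus\{v\})\le L\Lambda$, since $L\Lambda=O(L^9)C/N$. Suppose there
is none.

\paragraph{A common scale.}
For each group $W$ and each $v\in W$, there is a power of two $\Delta\le k$
such that the $(k-\Delta+1)$st marginal cost from $v$ to $W\setminus\{v\}$ is
at least $\Lambda/\Delta$. Otherwise, divide the first $k$ marginal costs,
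from the largest down, into at most $L$ blocks of sizes $1,2,4,\dots$; each
block would sum to less than $\Lambda$.

Since $p=L^2+1$, each group has $L+1$ members with the same $\Delta$. Call
such a set a \emph{team}, and choose one in each group. Let $\mathcal A_0$ be
a family of at least $N/(2pL)$ teams with a common $\Delta$. Put
\[
 D=\Lambda/\Delta,\qquad \rho=D/(4L)\ge\Lambda/(4Lk)\ge4w.
\]
For $v$ in one of these teams, with group $W$, write
$\psi_v=\psi_{v,W\setminus\{v\},D}$. By Lemma~\ref{lem:potential}(c), $\psi_v$
is $(k-\Delta)$-thin. By Lemma~\ref{lem:potential}(a),
\begin{equation}\label{eq:team}
 \psi_u+\psi_{u'}\ge D\qquad\text{for distinct members $u,u'$ of a team.}
\end{equation}

\paragraph{Teams cannot nest deeply.}
Say that $v$ \emph{encloses} a team if $\psi_v\le\rho$ on all its members. Let
$\mathcal A_{i+1}$ consist of the teams in $\mathcal A_i$ each of whose
members encloses some team of $\mathcal A_i$.

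\begin{lemma}\label{lem:depth}
Let $0\le i\le L$, and let $v$ belong to a team of $\mathcal A_i$. If
$|X|\le L-i$ and $\psi_v\ge D/2$ on $X$, then at least $2^i$ vertices satisfy
$\psi_{v,X,D/2}\le i\rho$. Consequently, $\mathcal A_L=\varnothing$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$, the vertex $v$ qualifies. Let $i\ge1$ and
$\varphi=\psi_{v,X,D/2}$. Lemma~\ref{lem:potential}(b), with shift zero, gives
$\varphi\le\psi_v$. Hence $\varphi\le\rho$ on some team of $\mathcal A_{i-1}$.

By \eqref{eq:team}, each $y\in X$ has $\psi_u(y)<D/2$ for at most one member
$u$ of that team. The team has $L+1$ members and $|X|\le L-1$. So two members
$u,u'$ satisfy $\psi_u,\psi_{u'}\ge D/2$ on $X$. The induction hypothesis
applies to both
\[
 \varphi_1=\psi_{u,X\cup\{u'\},D/2}\qquad\text{and}\qquad
 \varphi_2=\psi_{u',X\cup\{u\},D/2}.
\]
Thus each of the sets $\{\varphi_1\le(i-1)\rho\}$ and
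$\{\varphi_2\le(i-1)\rho\}$ has at least $2^{i-1}$ vertices. They are
disjoint, since Lemma~\ref{lem:potential}(a) gives
$\varphi_1+\varphi_2\ge D/2=2L\rho$. Both lie in $\{\varphi\le i\rho\}$, since
Lemma~\ref{lem:potential}(b) gives $\varphi\le\varphi_1+\rho$ and
$\varphi\le\varphi_2+\rho$. This completes the induction. For the last claim,
take $i=L$ and $X=\varnothing$, and note that $2^L>n$.
\end{proof}

\paragraph{Many disjoint regions.}
Some layer $\mathcal A_i\setminus\mathcal A_{i+1}$ therefore has at least
$N/(2pL^2)$ teams. From each, choose a \emph{leader} that encloses no team of
$\mathcal A_i$.

Fix a leader $v$. If another leader $v'$ has $\psi_v(v')\le\rho/2$, then the
team of $v'$ also has a member with $\psi_v>\rho\ge\rho/2+2w$. Teams are
disjoint and each lies in one cluster. By Lemma~\ref{lem:split}, there are at
most $2k/\beta=48pL$ such leaders $v'$.

Join two leaders $v,v'$ if $\psi_v(v')\le\rho/2$ or $\psi_{v'}(v)\le\rho/2$.
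This graph has average degree at most $96pL$. By Tur\'an's theorem it has an
independent set $I$ with
\[
 |I|\ge\frac{N}{2pL^2\cdot97pL}=\frac{N}{194p^2L^3}.
\]
By Lemma~\ref{lem:potential}(a), the regions $\{\psi_v<\rho/4\}$ for $v\in I$
are pairwise disjoint.

Each level of $\psi_v$ in $[0,\rho/4)$ separates $v$ from the rest of its
group. It is crossed by at least $k$ edges, of which at least $\Delta$ are
gentle. Integrating shows that the region of $v$ has mass at least
$\Delta\rho/4=\Lambda/(16L)$. Therefore
\[
 3C=\mu(V)\ge\frac{N}{194p^2L^3}\cdot\frac{\Lambda}{16L}
 =\frac{10^4}{3104}\,C>3C.
\]
This contradiction proves Lemma~\ref{lem:portal}.\qed

\section{Implementation and Running Time}\label{sec:time}

The anchored-link algorithm solves one cut LP per request to determine the
phase. Within a phase, the subdivided graph and the family of objects have
polynomial size. In terms of that graph, there are $O(Lm)$ steps and at most
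$m$ other iterations before a failure. Each iteration needs a minimum cut, a
search for a cycle of odd parity for each object, and one pass through the
levels to propagate injections.

The portal algorithm computes one minimum-cost flow for each pair of vertices
and for each of its $M\le n^{L^2+1}$ objects. It processes at most $M$ rows,
each in $O(\log(2M))$ rounds. This gives the time stated in
Theorem~\ref{thm:exact}.

In both algorithms, weights are rational and an update adds only polynomially
many bits to them. As in~\cite{HS26}, selection probabilities can be rounded
up to powers of two so that fair bits suffice. This at most doubles the cost
bound in Lemma~\ref{lem:round}.

\section{The Remaining Question for Arbitrary Pairs}

Theorem~\ref{thm:exact} uses the rooted uniform structure in two places. Every
cut that splits the terminals must carry the same $k$ edges, which drives the
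portal lemma. And connecting each terminal to earlier ones suffices for
feasibility, which puts a comparator object in every row. With arbitrary pairs
or unequal requirements, different connectivity classes can share an expensive
part of the optimum, and we do not know how to describe that part by few
portals. A polylogarithmic ratio for exact connectivity remains open there. So
do a polynomial-time version of Theorem~\ref{thm:exact} and, for fixed $\eps$,
the gap between Theorem~\ref{thm:general} and the $\Omega(\log n)$ lower bound
of~\cite{IW91}.

\end{document}
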